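\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathbb X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
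\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Stable asymmetric solutions of a free boundary problem\\ modeling a small arterial plaque}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arterial plaque usually accumulates on one side of the vessel. We determine when such a shape is stable in the free boundary model of Friedman, Hao and Hu, which couples LDL, HDL, macrophages and foam cells. Apart from explicit borderline cases, we decide the nonlinear stability of every small stationary plaque with a bounded ratio of largest to smallest thickness. The symmetry-breaking branches found by Zhao and Hu are all unstable near their bifurcation points. Stable asymmetric plaques nevertheless exist, far from the radially symmetric ones. They have an almost circular lumen, and in the small-plaque limit their eccentricity is at least a universal algebraic number $e_*\approx0.914$. This threshold is sharp.
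\end{abstract}

\section{Introduction}

Atherosclerosis begins with a thin deposit of lipids and cells in the wall of an artery. Free boundary models for the growth of this plaque were developed by Hao and Friedman \cite{HF,FH}. We study the simplified model of Friedman, Hao and Hu \cite{FHH}, in the form used in \cite{ZH1,ZH2}.

The cross section of the artery is the unit disk. The plaque $\Omega(t)$ lies between the wall $r=1$ and a free boundary $\Gamma(t)$, which encloses the lumen. Let $L$ and $H$ be the concentrations of LDL and HDL, let $F$ and $M_0-F$ be the densities of foam cells and macrophages, and let $p$ be the pressure. The net growth rate and the reaction terms are
\begin{gather*}
f=\Big(1-\frac F{M_0}\Big)\Big(\frac{\lambda L}{\gamma+H}-\rho_3\Big)-\frac{\rho_4F}{M_0},\qquad
G_1=-k_1\frac{(M_0-F)L}{K_1+L}-\rho_1L,\\
G_2=-k_2\frac{HF}{K_2+F}-\rho_2H,\qquad
G_3=\frac1D\Big(k_1\frac{(M_0-F)L}{K_1+L}-k_2\frac{HF}{K_2+F}-\rho_4F-Ff\Big).
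\end{gather*}
Put $X=(L,H,F)$, $X_0=(L_0,H_0,0)$, $\sD=\operatorname{diag}(1,1,D)$, $B=\operatorname{diag}(\beta_1,\beta_1,\beta_2)$ and $\mathbf e_3=(0,0,1)$. The model reads
\begin{align}
&\sD^{-1}X_t-\Delta X=G(X)+D^{-1}(\nabla F\cdot\nabla p)\,\mathbf e_3,\qquad-\Delta p=f(X)&&\text{in }\Omega(t),\label{m1}\\
&\p_rX=0,\qquad\p_rp=0&&\text{on }r=1,\label{m2}\\
&\p_{\mathbf n}X+B(X-X_0)=0,\qquad p=\kappa,\qquad V_n=-\p_{\mathbf n}p&&\text{on }\Gamma(t).\label{m3}
\end{align}
The normal $\mathbf n$ points into the lumen, $V_n$ is the normal velocity, and the curvature $\kappa$ equals $-1/R$ on a circle of radius $R$. All parameters are positive. As in \cite{ZH1}, we vary $L_0$ and $\rho_4$, fix the others, and for a plaque of thickness about $\ep$ we write
\[
\mu=\frac{\lambda L_0-\rho_3(\gamma+H_0)}\ep,\qquad
\mu_c=\frac{\rho_3}{\beta_1}\Big\{(\gamma+H_0)\Big(\frac{\lambda k_1M_0}{\lambda K_1+\rho_3(\gamma+H_0)}+\rho_1\Big)-\rho_2H_0\Big\}.
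\]

Small radially symmetric stationary solutions were constructed in \cite{FHH}, where their stability was studied in the radial class. Zhao and Hu \cite{ZH1} showed that non-radial solutions bifurcate from them at $\mu_n\approx(\gamma+H_0)n^2(1-n^2)$, $n\ge2$, provided $\mu_n>\mu_c$. In \cite{ZH2} they obtained the mode $n=1$ when $\mu_c<0$ and $\beta_1\ne\beta_2$. See \cite{HH} for bifurcation in three dimensions and \cite{HZ} for a related model. The purpose of these results is to account for the asymmetric plaques that are observed, and for that one needs asymmetric solutions that are \emph{stable}. It was suggested in \cite[Remark 1.1]{ZH1} that some of the branches should be. To our knowledge, the stability of no non-radial solution of \eqref{m1}--\eqref{m3} has been determined.

Let $\av\cdot$ be the mean over $\theta\in\T=\mathbb R/2\pi\mathbb Z$. A \emph{plaque of size $\ep$} is a smooth stationary solution with $0\le L\le L_0$, $0\le H\le H_0$, $0\le F\le M_0$ and
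\[
\Gamma=\{r^2=1-2\ep u(\theta)\},\qquad u>0,\quad\av u=1.
\]
Its area is $2\pi\ep$ and its thickness is $\ep u+O(\ep^2)$. Its \emph{eccentricity} is $e=2|\av{u\exp(i\theta)}|$. We call it a \emph{$K$-plaque} if $1/K\le u\le K$ and $L_0,\rho_4\le K$. No bound on the derivatives of $u$, and no closeness to a radial solution, is assumed.

Stability refers to the full nonlinear problem, and perturbations need not have any symmetry. A plaque is \emph{stable} if all nearby initial data give global solutions that stay nearby and converge exponentially to a rotation of it. It is \emph{unstable} if there are solutions that start arbitrarily near it and leave a fixed neighborhood of the set of its rotations. The phase space is specified in Section \ref{s31}.

\begin{thm}\label{T1}
For each $K>1$ there are $C_*,C,E>0$ such that every $K$-plaque of size $\ep<E$ has the following properties.
\begin{itemize}
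\item[(i)] If $\mu>C_*\ep$, it is radially symmetric and stable.
\item[(ii)] If $\mu<-C_*\ep$, it is unstable.
\item[(iii)] If $|\mu|\le C_*\ep$, then $\|u-1-e\cos(\theta-\theta_0)\|_{C^2}\le C\ep$ for some $\theta_0$, and $e=0$ only if the plaque is radially symmetric.
\end{itemize}
\end{thm}

In case (iii) the free boundary is, up to $O(\ep^2)$, a circle whose center is displaced by $\ep e$. Its stability depends on the parameters through two numbers. Set
\begin{equation}\label{ab}
V=B^{-1}G(X_0),\qquad a=\frac{f(X_0)}\ep=\frac\mu{\gamma+H_0},\qquad b=-f'(X_0)V.
\end{equation}
There is exactly one pair $(L_0,\rho_4)=(L_c,\rho_c)$ at which $a=b=0$, and $\rho_c>0$ if and only if $\mu_c<0$ (Appendix \ref{app2}). At this pair, with derivatives taken at $X_0$, define
\begin{equation}\label{cd}
c=f'B^{-1}G'V+\tfrac13f'BV+\tfrac12f''(V,V),\qquad d=f'B^{-1}V=\frac{\mu_c}{\gamma+H_0}\Big(\frac1{\beta_2}-\frac1{\beta_1}\Big).
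\end{equation}
With $x=c+d$, $y=c-2d$, $\sigma=\sqrt{1-e^2}$ and $\nu=1+\sigma+2\sigma^2$, let
\begin{equation}\label{DT}
\cD(e)=x^2+\frac{\pi_1}{3\nu^2}\,xy+\frac{4\sigma^2\pi_2}{3\nu^3}\,y^2,\qquad
\cT(e)=\frac{9-7\sigma^2}6\,x+\frac{2+\sigma+2\sigma^2-3\sigma^3-6\sigma^4}{3\nu}\,y,
\end{equation}
where $\pi_1=20\sigma^4+25\sigma^3+36\sigma^2-\sigma-14$ and $\pi_2=4\sigma^4+9\sigma^3+15\sigma^2+4\sigma-2$.

\begin{thm}\label{T2}
Assume $\mu_c<0$. Given $K>1$, $e_1\in(0,1)$ and $\eta>0$, the following holds for all small $\ep$.
\begin{itemize}
\item[(i)] For each $e\in(0,e_1]$ there are values $L_0=L_c+O(\ep^2)$, $\rho_4=\rho_c+O(\ep)$ and a plaque $\cP_{\ep,e}$ of size $\ep$ and eccentricity $e$, with $u=1+e\cos\theta+O(\ep)$. Every $K$-plaque of this size and eccentricity with $|\mu|\le C_*\ep$ is a rotation of $\cP_{\ep,e}$.
\item[(ii)] $\cP_{\ep,e}$ is stable if $\max\{\cD(e),\cT(e)\}<-\eta$, and unstable if $\max\{\cD(e),\cT(e)\}>\eta$.
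\item[(iii)] A radially symmetric $K$-plaque is stable if $a/\ep>\max\{c,c-d\}+\eta$, and unstable if $a/\ep<\max\{c,c-d\}-\eta$.
\end{itemize}
\end{thm}

The polynomial
\begin{equation}\label{Theta}
\Theta(\sigma)=-196-28\sigma+911\sigma^2+868\sigma^3+34\sigma^4-224\sigma^5-\sigma^6+56\sigma^7-16\sigma^8
\end{equation}
has exactly one root $\sigma_*$ in $(0,1)$. Put $e_*=\sqrt{1-\sigma_*^2}\approx0.914$. Our main result is that stable asymmetric plaques exist, and that $e_*$ is the sharp threshold for them.

\begin{thm}\label{T3}
\begin{itemize}
\item[(i)] Suppose $\mu_c<0$, a condition that does not involve $\beta_2$. If $\beta_2$ is large enough, then for every $e\in[0.95,1)$ the plaque $\cP_{\ep,e}$ is stable for all small $\ep$.
\item[(ii)] Suppose $\mu_c<0$ and $(c,d)\ne(0,0)$; the latter holds if $\beta_1\neq\beta_2$. Given $K>1$ and $e_0<e_*$, every non-radial $K$-plaque of sufficiently small size is unstable, unless it is a rotation of some $\cP_{\ep,e}$ with $e>e_0$.
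\item[(iii)] For every $e\in(e_*,1)$ there is a nonempty open set of values of the fixed parameters for which $\cP_{\ep,e}$ is stable for all small $\ep$.
\end{itemize}
\end{thm}

\begin{rem}
Theorems \ref{T1}(ii) and \ref{T3}(ii) show that the branches of \cite{ZH1} and \cite{ZH2} are all unstable near their bifurcation points when $\ep$ is small. Since $(1+e_*)/(1-e_*)>20$, a small stable asymmetric plaque is more than twenty times thicker on one side than on the other. Such solutions are beyond the reach of local bifurcation theory.
\end{rem}

\begin{rem}
The results concern the cross-sectional model; axial perturbations are not considered. The neighborhood of attraction that we obtain depends on $\ep$, and the stable asymmetric plaques occur in the narrow parameter range given in Theorem \ref{T2}(i).
\end{rem}

The proofs use the fact that, on the time scale $\tau=\ep t$, the problem is a singular perturbation of the thin-film equation
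\begin{equation}\label{film}
u_\tau=N(u):=-\big(u(u+u'')'\big)'+au-bu^2.
\end{equation}
For $a>0$ its only positive steady state is constant. For $a<0$ each positive steady state is an unstable eigenfunction of its own linearization. For $a=b=0$ every displaced circle is stationary, and stability is decided at the next order in $\ep$.

Several ideas come from earlier work. Thin-film limits of Hele-Shaw flow were justified in \cite{GO,MP}. The test function $\log u$ is the entropy multiplier of Bernis and Friedman \cite{BF}. Slow motion along displaced circles was analyzed for a Taylor--Couette film in \cite{PV}. The stability of bifurcating branches in a tumor model was studied in \cite{FHu}, and convergence to non-isolated equilibria in \cite{PSZ}.

Section 2 contains the expansions and a priori estimates for stationary solutions. In Section 3 we reduce nonlinear stability to a finite-dimensional spectral problem. The theorems are proved in Section 4. An elliptic estimate and the computation of $c$ and $d$ are given in the Appendix.

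\section{Small stationary solutions}

\subsection{Transformation to a fixed domain}
Define $s$ by $r^2=1-2\ep su(\theta)$, so that $\Omega$ becomes $Q=\T\times(0,1)$ and the area element is $\ep u\,d\theta\,ds$. From now on $\av u=1$ is imposed only when we speak of plaques. We write $\iint$ for the mean over $Q$, and
\[
[\phi]=\int_0^1\phi\,ds,\qquad\phi^\Gamma=\phi(\cdot,1),\qquad\Pi v=v-\av v.
\]
A prime on a function of $\theta$ denotes $\p_\theta$. The gradient and the length element of $\Gamma$ become
\[
\nabla_u\phi=\Big(\frac r{\ep u}\phi_s,\frac1r\tilde\p\phi\Big),\quad\tilde\p=\p_\theta-s\frac{u'}u\p_s,\qquad
\ell=\Big(r^2+\frac{\ep^2u'^2}{r^2}\Big)^{1/2}\Big|_{s=1}=1-\ep u+O(\ep^2).
\]
Introduce the bilinear forms
\[
\fa_u(P,\phi)=\iint u\nabla_uP\cdot\nabla_u\phi,\qquad\fb_u(W,\phi)=\ep\,\fa_u(W,\phi)+\av{\ell BW^\Gamma\cdot\phi^\Gamma}.
\]
Set $X=X_0+\ep W$ and $p=-1+\ep P$, and let a dot denote $\p_\tau$, where $\tau=\ep t$. The weak form of \eqref{m1}--\eqref{m3} is: for all $\phi\in H^1(Q)$,
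\begin{gather}
\av{\dot u\phi^\Gamma}+\fa_u(P,\phi)=\iint uf_\ep\phi,\qquad P^\Gamma=\kappa_\ep(u):=\frac{\kappa+1}\ep,\label{wP}\\
\ep^2\iint\sD^{-1}(u\dot W-s\dot uW_s)\cdot\phi+\fb_u(W,\phi)=\iint uS\cdot\phi.\label{wW}
\end{gather}
Here
\[
f_\ep=\ep^{-1}f(X_0+\ep W),\qquad S=G(X_0+\ep W)+\ep^2D^{-1}(\nabla_uW_3\cdot\nabla_uP)\mathbf e_3.
\]
The curve $r=\varrho(\theta)$ has curvature $-(\varrho^2+2\varrho'^2-\varrho\varrho'')(\varrho^2+\varrho'^2)^{-3/2}$. Hence $\kappa_\ep(u)=-Au''+A^0$, where $A=1+O(\ep)$ and $A^0$ are smooth functions of $(\ep,u,u')$, and
\begin{equation}\label{curv}
\kappa_\ep(u)=-(u+u'')-\ep\cQ(u)+O(\ep^2),\qquad\cQ(u)=\tfrac32(u^2+u'^2)+3uu''.
\end{equation}
Let $\K=\operatorname{span}\{1,\cos\theta,\sin\theta\}$, let $\sP$ be the orthogonal projection onto $\K$, and let $\sP^\perp=I-\sP$. Substitution shows that
\begin{equation}\label{Q0}
\sP\Pi\cQ(w)=0\qquad\text{for all }w\in\K.
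\end{equation}

We write $H^k=H^k(\T)$, $\|\cdot\|=\|\cdot\|_{L^2}$ and $\nabla_\ep=(\ep^{-1}\p_s,\p_\theta)$. Let
\[
\cH=L^2(Q),\qquad\cL=L^2(\T;L^1(0,1)),\qquad\cV=L^2(\T;H^1(0,1)).
\]
Let $\cN$ and $\cE$ be $H^1(Q)$ with the norms
\[
\|\phi\|_\cN=\|\phi\|+\|\nabla_\ep\phi\|,\qquad\|\phi\|_\cE=\|\phi\|+\ep^{1/2}\|\nabla_\ep\phi\|.
\]
For any of these spaces or their duals, a superscript $k$ means that all $\theta$-derivatives of order at most $k$ lie in the space. Uniformly in $\ep$ we have $\cN\subset\cE\subset\cV$ and $\cL\subset\cE'$. For $m\ge1$, $\cV^m$ is a Banach algebra contained in $C(\overline Q)$, and $\cH^m\cdot\cH^k\subset\cL^k$ for $0\le k\le m$.

We use $(a,b)$ from \eqref{ab} as parameters in place of $(L_0,\rho_4)$; see Appendix \ref{app2}. Fix a large $R$, and suppose that $|a|,|b|\le R$ and that $u$ belongs to
\[
\cU_m=\{u\in H^{m+1}:\ u>1/R,\ \|u\|_{H^{m+1}}<R\}.
\]
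Constants may depend on $R$ and $m$ but not on $\ep$. For a map of $(u,a,b)$, the symbol $O(\ep^j)$ means that the map \emph{and its Fr\'echet derivatives of each fixed order} are bounded by $C\ep^j$. The remainders below are explicit expressions in maps with this property, so their derivatives are bounded together with them.

\subsection{Expansions for a given boundary}
Define $\cR_u\varphi=\av\varphi+P_0$, where $-(uP_0')'=\Pi\varphi$ and $\av{P_0}=0$. The operator $\cR_u$ is symmetric and maps $H^{k-1}$ isomorphically onto $H^{k+1}$ for $0\le k\le m$. Moreover, $\av{\cR_u\varphi\,\overline\varphi}$ is comparable to $\|\varphi\|_{H^{-1}}^2$.

\begin{lem}\label{L1}
Let $m\ge1$ and let $\ep$ be small. There is a smooth map $(u,a,b)\mapsto(W,P)$, which is $O(1)$ in $\cE^m\times\cN^m$, such that $\iint P=0$ and
\begin{equation}\label{inner}
\fb_u(W,\phi)=\iint uS\cdot\phi\ \text{ for all }\phi,\qquad\fa_u(P,\phi)=\iint uf_\ep\phi\ \text{ whenever }\iint\phi=0.
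\end{equation}
If $m\ge5$, then
\begin{align}
W&=uV+O(\ep),\qquad f_\ep=a-bu+O(\ep)&&\text{in }\cV^{m-2},\label{ex1}\\
[f_\ep]&=a-bu+\ep\{(\tilde c-b)u^2+\tilde d(uu')'\}+O(\ep^2)&&\text{in }H^{m-4},\label{ex2}
\end{align}
where $\tilde c,\tilde d$ are the expressions in $f,G,V$ of \eqref{cd}, evaluated at the current $(L_0,\rho_4)$.
\end{lem}

\begin{proof}
On bounded sets of $\cE^m$, the function $f_\ep=a+\int_0^1f'(X_0+t\ep W)W\,dt$ is $O(1)$ in $\cV^m$. By Lemma \ref{LA}, the second equation in \eqref{inner} determines $P=O(1)$ in $\cN^m$ as a function of $W$. Then $\ep^2\nabla_uW_3\cdot\nabla_uP=O(\ep^{3/2})$ and $S=BV+O(\ep)$ in $\cL^m$, including derivatives in $W$. By Lemma \ref{LA} again, the first equation is a fixed point problem for a uniformly smooth contraction on a large ball of $\cE^m$.

Put $j=ur^{-2}\tilde\p W$. Integrating the first equation in $s$ and using its two natural boundary conditions, we obtain
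\begin{equation}\label{id}
W_s=-\frac{\ep u}{r^2}\int_0^s(uS+\ep j_\theta)\,ds+\frac{\ep^2su'}{r^2}j,\qquad\ell BW^\Gamma=u[S]+\ep[j]'.
\end{equation}
Since $j=O(1)$ in $\cH^{m-1}$, this gives $W_s=O(\ep)$ in $\cH^{m-2}$ and $W^\Gamma=uV+O(\ep)$ in $H^{m-2}$. This proves \eqref{ex1}. In particular $\nabla_\ep W=O(1)$ in $\cH^{m-2}$, and so
\[
S=BV+\ep uG'V+O(\ep^2)\ \text{ in }\cL^{m-2},\qquad j=uu'V+O(\ep)\ \text{ in }\cH^{m-3}.
\]
Returning to \eqref{id}, we find $W_s=-\ep su^2BV+O(\ep^2)$ in $\cH^{m-2}$ and
\[
[W]=W^\Gamma-[sW_s]=uV+\ep\big\{u^2\big(V+B^{-1}G'V+\tfrac13BV\big)+(uu')'B^{-1}V\big\}+O(\ep^2)
\]
in $H^{m-4}$. Inserting this in $[f_\ep]=a+f'[W]+\frac\ep2[f''(W,W)]+O(\ep^2)$ gives \eqref{ex2}.
\end{proof}

By uniqueness of the fixed point, $(W,P)$ is equivariant under rotations and reflections. Define
\begin{equation}\label{Psi}
\Psi(u)=\Pi\big(P^\Gamma-\kappa_\ep(u)\big)+\iint uf_\ep\ \in H^{m-1}.
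\end{equation}
After a constant is added to $P$, the triple $(u,W,P)$ is a stationary solution if and only if $\Psi(u)=0$. For $m\ge5$ such a solution is smooth, by elliptic regularity.

\begin{lem}\label{L2}
Let $m\ge5$. Then, with $N$ as in \eqref{film},
\begin{equation}\label{Psi1}
\Psi(u)=\Pi(u+u'')+\cR_u(au-bu^2)+O(\ep)=\cR_uN(u)+O(\ep)\qquad\text{in }H^{m-1}.
\end{equation}
Suppose also that $\ep\le\delta\le1$ and $(a,b)=\delta(\hat a,\hat b)$ with $|\hat a|,|\hat b|\le R$. Put
\[
\chi=\ep/\delta,\qquad g(u)=\hat a-\hat bu+\chi\{cu^2+d(uu')'\}.
\]
Then, with derivatives of the remainder taken in $(u,\hat a,\hat b)$,
\begin{equation}\label{Psi2}
\delta^{-1}\sP\Psi(u)=\sP\cR_u\big(ug(u)\big)+\chi\sP\Pi\cQ(u)+O(\ep).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{neu} in the Appendix, $\Pi P^\Gamma+\iint uf_\ep=\cR_u(u[f_\ep])+O(\ep)$ in $H^m$. Since $\cR_u$ gains two derivatives, \eqref{ex1} and \eqref{curv} give \eqref{Psi1}.

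In the second situation $f_\ep=O(\delta)$ in $\cH^{m-2}$, so the error from \eqref{neu} is $O(\ep\delta)$ in $H^{m-2}$. Also $\tilde c-c$ and $\tilde d-d$ are $O(\delta)$, so \eqref{ex2} gives $[f_\ep]=\delta g(u)+O(\ep\delta)$. Now use \eqref{curv} and $\sP\Pi(u+u'')=0$.
\end{proof}

\subsection{A priori estimates}
\begin{lem}\label{L3}
Given $K$ and $m\ge1$, there is $R$ such that every $K$-plaque of sufficiently small size satisfies $|a|,|b|\le R$ and $u\in\cU_m$. Its $(W,P)$ is the pair of Lemma \ref{L1}, up to a constant in $P$.
\end{lem}

\begin{proof}
\emph{Step 1.} We work in the original variables. Integration along radial segments gives
\begin{equation}\label{poin}
\int_\Omega\phi^2\le C\ep\int_\Gamma\phi^2+C\ep^2\int_\Omega|\nabla\phi|^2,\qquad
\int_\Omega(\phi-\phi_0)^2+\ep\int_\T(\phi^\Gamma-\phi_0)^2\,d\theta\le C\int_\Omega|\nabla\phi|^2.
\end{equation}
Here $\phi_0$ is the mean of $\phi$ over the annulus $1-2\ep/K<r^2<1$, on which we used Poincar\'e's inequality. These constants do not depend on the slope of $\Gamma$.

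Multiply the equation for $X$ by $X-X_0$. Since $\int F\nabla F\cdot\nabla p=\frac12\int F^2f$, and $X$ is bounded,
\[
\int_\Omega|\nabla X|^2+\int_\Gamma|X-X_0|^2\le C\int_\Omega|X-X_0|\le C\ep^{1/2}\|X-X_0\|_{L^2(\Omega)}.
\]
By \eqref{poin}, $\|X-X_0\|_{L^2(\Omega)}\le C\ep^{3/2}$. As $\int_\Omega f(X)=0$, we get $|f(X_0)|\le C\ep$. Thus $|a|,|b|\le C$ and $\|f(X)\|_{L^2(\Omega)}\le C\ep^{3/2}$. Multiplying the equation for $p$ by $p-p_0$ and using \eqref{poin}, we find
\[
\|\kappa-p_0\|_{L^2(\T)}\le C\ep.
\]

\emph{Step 2.} Write $\Gamma$ as $r=\varrho(\theta)$, and define $\varpi\in(-\frac\pi2,\frac\pi2)$ by $\tan\varpi=\varrho'/\varrho$. The curvature formula becomes $(\sin\varpi)'=\cos\varpi+\varrho\kappa$. Averaging shows that $|p_0|\le C$. Since $\varrho=1+O(\ep)$, it follows that
\begin{equation}\label{angle}
\|(\sin\varpi)'-\Pi\cos\varpi\|\le C\ep.
\end{equation}
So $\sin\varpi$ is bounded in $C^{1/2}$. If $|\sin\varpi|=t$ at some point, then $\sin\varpi$ keeps its sign and has modulus at least $t/2$ on an interval of length $t^2/C$. On that interval $\log\varrho$ changes by at least $t^3/C$. Hence $\|\varpi\|_\infty\le C\ep^{1/3}$.

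Since $\varpi$ vanishes somewhere, \eqref{angle} now gives
\[
\|\varpi\|_\infty\le C\|\varpi'\|\le C\|\varpi\|_\infty^2+C\ep.
\]
Therefore $\|\varpi\|_{H^1}\le C\ep$ and $\|u\|_{H^2}\le C$.

\emph{Step 3.} Let $(\tilde W,\tilde P)$ belong to the plaque, let $(W,P)$ be given by Lemma \ref{L1} with $m=1$, and put $Y=\tilde W-W$. The pressure equations give $\|\nabla_\ep(\tilde P-P)\|\le C\|Y\|$. The two transport terms differ by $\nabla_uY_3\cdot\nabla_u\tilde P+\nabla_uW_3\cdot\nabla_u(\tilde P-P)$, and
\[
\ep^2\Big|\iint uY_3\nabla_uY_3\cdot\nabla_u\tilde P\Big|=\frac\ep2\Big|\iint uf(X)Y_3^2\Big|\le C\ep\|Y\|^2.
\]
Testing the difference of the equations with $Y$ thus gives $\|Y\|_\cE^2\le C\ep\|Y\|^2+C\ep^{3/2}\|Y\|\,\|Y\|_\cE$. So $Y=0$.

Finally, suppose $u$ is bounded in $H^{k+1}$, with $k\ge1$. Lemma \ref{L1} bounds $\Pi P^\Gamma$ in $H^k$. Hence $\kappa_\ep(u)=-Au''+A^0$ is bounded in $H^k$, and $u$ is bounded in $H^{k+2}$. Induction completes the proof.
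\end{proof}

\subsection{The principle of linearized stability}
We shall use the following result \cite[Theorems 9.1.2 and 9.1.3]{Lu}.

\begin{thm}\label{Lun}
Let $\X_1\subset\X_0$ be Banach spaces with dense embedding. Let $\cF$ be a $C^2$ map from a neighborhood of $0$ in $\X_1$ to $\X_0$, with $\cF(0)=0$. Suppose $\cA=\cF'(0)$ is sectorial in $\X_0$ with domain $\X_1$.
\begin{itemize}
\item[(1)] If the spectrum of $\cA$ lies in $\Re\zeta\le-\zeta_0<0$, then for small $z(0)\in\X_1$ the equation $\dot z=\cF(z)$ has a solution in $C([0,\infty);\X_1)\cap C^1([0,\infty);\X_0)$, with $\|z(\tau)\|_{\X_1}\le C\exp(-\zeta_0\tau/2)\|z(0)\|_{\X_1}$.
\item[(2)] If the part of the spectrum in $\Re\zeta>0$ is nonempty and has positive distance from the imaginary axis, then there is a nontrivial solution on $(-\infty,0]$ that tends to $0$ in $\X_1$ as $\tau\to-\infty$.
\end{itemize}
\end{thm}

\section{Stability -- preparations}
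From now on $m=6$. Throughout this section $z_*=(u,W)$ is a stationary solution with $u\in\cU_m$ and $|a|,|b|\le R$, whose $(W,P)$ is given by Lemma \ref{L1}.

\subsection{The evolution problem}\label{s31}
Linearizing \eqref{wP}--\eqref{wW} at $z_*$ leads to the following eigenvalue problem for the variations $(v,Y,q)$ of $(u,W,P)$:
\begin{gather}
\zeta\av{v\phi^\Gamma}+\fa_u(q,\phi)=\Lambda_1\phi,\label{E1}\\
\ep^2\zeta\iint\sD^{-1}(uY-svW_s)\cdot\phi+\fb_u(Y,\phi)=\Lambda_2\phi,\label{E2}\\
q^\Gamma=\p_u\kappa_\ep(u)v.\label{E3}
\end{gather}
Here
\[
\Lambda_1\phi=\iint(vf_\ep+uf'(X)Y)\phi-(\p_u\fa_u\,v)(P,\phi),
\]
and $\Lambda_2\phi$ is the variation of $\iint uS\cdot\phi$ minus $(\p_u\fb_u\,v)(W,\phi)$. The coefficients of the forms depend only on $u$ and $u'$. So Lemma \ref{L1} and the product rules give, for $0\le k\le m$,
\begin{equation}\label{Lam}
\begin{split}
\|\Lambda_1\|_{(\cN')^k}&\le C\big(\|v\|_{H^{k+1}}+\|Y\|_{\cH^k}\big),\\
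\|\Lambda_2\|_{(\cE')^k}&\le C\big(\|v\|_{H^{k+1}}+\ep\|Y\|_{\cE^k}+\ep^{3/2}\|\nabla_\ep q\|_{\cH^k}\big).
\end{split}
\end{equation}

For fixed $\ep$ we take
\[
\X_1=H^{7/2}\times\cE^1,\qquad\X_0=H^{1/2}\times(\cE')^1.
\]
The embedding $\X_1\subset\X_0$ is dense and compact. The phase space is $\X_1$; its norm controls $\Gamma$ in $C^2$ and $X$ in $C^0$. By a solution we mean a solution of \eqref{wP}--\eqref{wW} that is continuous in $\X_1$ and continuously differentiable in $\X_0$. Smooth solutions of \eqref{m1}--\eqref{m3} are of this kind.

Let $z=(u,W)\in\X_1$ be near $z_*$. The datum $\kappa_\ep(u)\in H^{3/2}$ has an extension in $\cN^1$. So \eqref{wP} with $\phi^\Gamma=0$ determines $P\in\cN^1$, by Lemma \ref{LA}. For general $\phi$, \eqref{wP} then defines $\dot u\in H^{-1/2}$ with $\p_\theta\dot u\in H^{-1/2}$, that is, $\dot u\in H^{1/2}$. Since $s\dot uW_s\in L^2(Q)\subset(\cE')^1$, equation \eqref{wW} defines $\dot W\in(\cE')^1$.

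All these operations are smooth. The problem therefore takes the form $\dot z=\cF(z)$, where $\cF$ is smooth from a neighborhood in $\X_1$ to $\X_0$ and commutes with rotations. The eigenvalue problem of $\cA=\cF'(z_*)$ is \eqref{E1}--\eqref{E3}, and $\cA\,\p_\theta z_*=0$.

\begin{lem}\label{L4}
The operator $\cA$ is sectorial and has compact resolvent.
\begin{itemize}
\item[(i)] If $\cA$ has an eigenvalue with $\Re\zeta>0$, then $z_*$ is unstable.
\item[(ii)] If $\cA$ has no eigenvalue with $\Re\zeta\ge0$, then $z_*$ is radially symmetric and stable.
\item[(iii)] If $\p_\theta z_*\ne0$, and the only eigenvalue with $\Re\zeta\ge0$ is an algebraically simple eigenvalue $0$, then $z_*$ is stable.
\end{itemize}
\end{lem}

\begin{proof}
Write $\cA=(\cA_{ij})$ in blocks with respect to $(v,Y)$. The Dirichlet-to-Neumann map of the smooth curve $\Gamma$ is a classical pseudodifferential operator with principal symbol $|\xi|$. So the part of $\cA_{11}$ coming from \eqref{E3} has order three, and its principal symbol is a negative function times $|\xi|^3$. By G\aa rding's inequality it is sectorial in $H^{1/2}$ with domain $H^{7/2}$. By \eqref{Lam}, the rest of $\cA_{11}$ is bounded from $H^2$ to $H^{1/2}$, and $\cA_{12}$ is bounded from $\cH^1$ to $H^{1/2}$. Both are therefore compact on $\X_1$.

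The principal part of $\cA_{22}$ is $Y\mapsto-\ep^{-2}u^{-1}\sD\,\fb_u(Y,\cdot)$. For $\Re\zeta\ge0$, the Lax--Milgram lemma bounds $|\zeta|\,\|Y\|_{\cE'}+\|Y\|_\cE$ by the $\cE'$ norm of the right-hand side of its resolvent equation. One differentiation in $\theta$ gives the same estimate in $(\cE')^1$ and $\cE^1$. The rest of $\cA_{22}$ either factors through $\cA_{12}$ or maps $\cE^1$ boundedly into $\cH^1$, and so is compact into $(\cE')^1$.

Since $\cA_{21}$ is bounded from $H^{7/2}$ to $(\cE')^1$, the operator $\cA$ is a relatively compact perturbation of a triangular sectorial operator. Hence it is sectorial with domain $\X_1$. Its resolvent is compact, so each half-plane $\Re\zeta\ge-C$ contains only finitely many points of the spectrum, all of them eigenvalues.

Solutions near the rotations of $z_*$ are unique. Indeed, after a rotation and on a short time interval, the difference $\tilde z$ of two of them satisfies $\|(\p_\tau-\cA)\tilde z\|_{\X_0}\le\eta\|\tilde z\|_{\X_1}$ with $\eta$ small. Maximal $L^2$ regularity in Hilbert spaces \cite{dS} then gives $\tilde z=0$.

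In case (i), the backward solution of Theorem \ref{Lun}(2) is not stationary. At some time it therefore lies off the set of rotations of $z_*$, which proves instability. In case (ii) we have $\p_\theta z_*=0$, and Theorem \ref{Lun}(1) applies.

In case (iii), choose $\psi\in\X_0'$ with $\psi\cA=0$ and $\psi(\p_\theta z_*)=1$. On $\ker\psi$ consider
\[
\dot{\tilde z}=\cF(z_*+\tilde z)-\Upsilon(\tilde z)\,\p_\theta(z_*+\tilde z),\qquad
\Upsilon(\tilde z)=\frac{\psi(\cF(z_*+\tilde z))}{1+\psi(\p_\theta\tilde z)}.
\]
Since $\p_\theta:\X_1\to\X_0$ is bounded and $\Upsilon'(0)=\psi\cA=0$, the right-hand side is smooth with derivative $\cA|_{\ker\psi}$ at $0$. By Theorem \ref{Lun}(1), small solutions decay exponentially. If $\dot\vartheta=\Upsilon(\tilde z)$, then $(z_*+\tilde z)(\theta+\vartheta(\tau))$ solves $\dot z=\cF(z)$, and $\vartheta$ converges exponentially. By the implicit function theorem, every initial value near $z_*$ is a small rotation of some $z_*+\tilde z(0)$ with $\tilde z(0)\in\ker\psi$ small. This proves (iii).
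\end{proof}

\subsection{A bound for the unstable spectrum}
\begin{lem}\label{L5}
For small $\ep$, every eigenvalue with $\Re\zeta\ge0$ satisfies $|\zeta|\le C$.
\end{lem}

\begin{proof}
Let $(v,Y,q)$ solve \eqref{E1}--\eqref{E3}. Define $\psi$ by $\av{\psi^\Gamma}=0$ and $\fa_u(\psi,\phi)=\av{(\Pi v)\phi^\Gamma}$ for all $\phi$. Put $n^2=\fa_u(\psi,\overline\psi)+|\av v|^2$. Then
\[
|\av{v\phi^\Gamma}|\le Cn\|\phi\|_\cN,\qquad\|v\|_{H^{-1}}\le Cn,\qquad\|\psi\|_\cN\le Cn.
\]
From \eqref{E1} and \eqref{Lam} we get $\|\nabla_\ep q\|\le C(|\zeta|n+\|v\|_{H^1}+\|Y\|)$. Also
\[
\Big|\iint sv\,\sD^{-1}W_s\cdot\overline Y\Big|\le C\|v\|_{H^{-1}}\big\|[s\sD^{-1}W_s\cdot\overline Y]\big\|_{H^1}\le C\ep^{-1/2}n\|Y\|_\cE.
\]
Take $\phi=\overline Y$ in \eqref{E2} and take real parts. Since $\Re\zeta\ge0$, we obtain
\begin{equation}\label{Yb}
\|Y\|_\cE\le C\big(\|v\|_{H^1}+\ep^{3/2}|\zeta|n\big).
\end{equation}

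Next take $\phi=\overline\psi+\av{\overline v}$ in \eqref{E1}. The first term equals $\zeta n^2$. By \eqref{E3}, the second equals
\[
\av{(\Pi\overline v)q^\Gamma}=\av{A|v'|^2}+O(\|v\|_{H^1}\|v\|).
\]
Using $\Re\zeta\ge0$, \eqref{Yb} and $\|v\|^2\le Cn\|v\|_{H^1}$, we arrive at
\[
|\zeta|n^2+\|v\|_{H^1}^2\le C\big(\|v\|_{H^1}^{3/2}n^{1/2}+\|v\|_{H^1}n+\ep^{3/2}|\zeta|n^2\big).
\]
Young's inequality gives $|\zeta|n^2\le Cn^2$. Finally $n\ne0$, since otherwise $v=0$ and $Y=0$.
\end{proof}

\subsection{Reduction to the free boundary}
\begin{lem}\label{L6}
Fix $R_1$ and let $\ep$ be small. For $|\zeta|\le R_1$ there is a holomorphic family $T(\zeta):H^{m+1}\to H^{m-1}$ of Fredholm operators of index zero such that
\begin{equation}\label{Tz}
T(\zeta)=\p_u\Psi(u)-\zeta\cR_u+O(\ep|\zeta|).
\end{equation}
The map $(v,Y)\mapsto v$ is an isomorphism from $\ker(\cA-\zeta)$ onto $\ker T(\zeta)$.
\end{lem}

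\begin{proof}
Let $1\le k\le m$ and $v\in H^{k+1}$. Consider \eqref{E2}, together with \eqref{E1} for test functions of mean zero. By \eqref{Lam} and Lemma \ref{LA}, a Neumann series gives a unique solution $(Y,q)\in\cE^k\times\cN^k$ with $\iint q=0$. It is holomorphic in $\zeta$ and bounded by $C\|v\|_{H^{k+1}}$. For $k=m$ put
\[
T(\zeta)v=\Pi\big(q^\Gamma-\p_u\kappa_\ep(u)v\big)+\Lambda_11-\zeta\av v.
\]
Thus $T(\zeta)v=0$ says that \eqref{E1} holds also for $\phi=1$, and that \eqref{E3} holds after a constant is added to $q$. Conversely, if an eigenfunction has $v\in H^{k+1}$, then $q^\Gamma\in H^k$, and so $v\in H^{k+2}$ by \eqref{E3}. Hence all eigenfunctions have $v\in H^{m+1}$, and the kernels correspond.

For $\zeta=0$ the solution $(Y^0,q^0)$ is the derivative of the map in Lemma \ref{L1}, so $T(0)=\p_u\Psi(u)$. Subtracting the equations for $\zeta$ and for $0$ gives
\[
\|q-q^0\|_{\cN^m}\le C|\zeta|\,\|v\|_{H^{m+1}},\qquad\|Y-Y^0\|_{\cE^m}\le C\ep^{3/2}|\zeta|\,\|v\|_{H^{m+1}}.
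\]
Applying \eqref{neu} to $q-q^0$ now yields \eqref{Tz}. By \eqref{Psi1}, $T(\zeta)$ is the sum of $\p_\theta^2$, a compact operator and an operator of norm $O(\ep)$. So it is Fredholm of index zero.
\end{proof}

\subsection{Reduction to three modes}
Suppose now that $\delta,\chi,\hat a,\hat b,g$ are as in Lemma \ref{L2}. For positive $w\in\K$, the map $\sS_w=\sP\cR_w|_\K$ is positive definite. Define a vector field on the positive elements of $\K$ by
\begin{equation}\label{Z}
Z(w)=\sS_w^{-1}\sP\cR_w\big(wg(w)\big).
\end{equation}

\begin{lem}\label{L7}
Let $\delta$ be small and $w=\sP u$. Then $u=w+O(\delta)$ in $H^{m+1}$ and $Z(w)=O(\delta)$. Every eigenvalue with $\Re\zeta\ge0$ satisfies $|\zeta|\le C\delta$.

On any fixed disk $|\xi|\le R_2$ there is a holomorphic family of linear maps of $\K$,
\begin{equation}\label{M}
M(\xi)=\sS_w\big(\p Z(w)-\xi\big)+O(\delta),
\end{equation}
such that $\delta\xi$ is an eigenvalue of $\cA$ if and only if $\det M(\xi)=0$. If $0$ is a simple zero of $\det M$, then $0$ is an algebraically simple eigenvalue of $\cA$.
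\end{lem}

\begin{proof}
By \eqref{Psi1}, $\Psi(u)=\Pi(u+u'')+O(\delta)$, and so $\sP^\perp u=O(\delta)$. By \eqref{Q0}, the restriction to $\K$ of the main term in \eqref{Psi2} is $\sS_wZ(w)$. Hence $Z(w)=O(\delta)$.

Put $T_0=\Pi(1+\p_\theta^2)-\zeta\cR_u$, so that $T(\zeta)=T_0+O(\delta)$. For $\Re\zeta\ge0$ and $|\zeta|\le C$,
\[
C|\av{T_0v\,\overline v}|\ge\|\sP^\perp v\|_{H^1}^2+|\zeta|\,\|v\|_{H^{-1}}^2\ge C^{-1}|\zeta|\,\|v\|_{H^1}^2.
\]
Together with $\|v\|_{H^{m+1}}\le C(\|T_0v\|_{H^{m-1}}+\|v\|)$, this gives $|\zeta|\,\|v\|_{H^{m+1}}\le C\|T_0v\|_{H^{m-1}}$. In view of Lemmas \ref{L5} and \ref{L6}, the eigenvalues with $\Re\zeta\ge0$ satisfy $|\zeta|\le C\delta$.

For $\zeta=\delta\xi$ we have $T=\Pi(1+\p_\theta^2)+O(\delta)$. So $\sP^\perp T\sP^\perp$ has a uniformly bounded inverse, and the off-diagonal blocks are $O(\delta)$. Let
\[
M(\xi)=\delta^{-1}\big\{\sP T\sP-\sP T\sP^\perp(\sP^\perp T\sP^\perp)^{-1}\sP^\perp T\sP\big\}.
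\]
Then $\sP$ maps $\ker T(\delta\xi)$ isomorphically onto $\ker M(\xi)$. Formula \eqref{M} follows from \eqref{Tz}, the differentiated form of \eqref{Psi2}, and the bounds on $u-w$ and $Z(w)$.

If $0$ is a simple zero of $\det M$, then $\ker\cA$ is one-dimensional. Suppose $\cA z_0=0$ and $\cA z_1=z_0\ne0$, where $z_i=(v_i,Y_i)$. The regularity argument of Lemma \ref{L6} gives $v_1\in H^{m+1}$. Now $z_0+\zeta z_1$ solves \eqref{E1}--\eqref{E3} up to $O(\zeta^2)$, so $T(\zeta)(v_0+\zeta v_1)=O(\zeta^2)$. Hence $M(\xi)\sP(v_0+\delta\xi v_1)=O(\xi^2)$ with $\sP v_0\ne0$. By Cramer's rule $\det M(\xi)=O(\xi^2)$, a contradiction.
\end{proof}

\section{Stability -- Proof of Theorems \ref{T1}--\ref{T3}}

\subsection{The reduced vector field}
The field $Z$ commutes with rotations and reflections, so it suffices to compute it at $w=h(1+e\cos\theta)$, $|e|<1$.

\begin{lem}\label{L8}
In the coordinates $(h,e)$, the equation $\dot w=Z(w)$ reads
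\begin{equation}\label{ode}
\begin{split}
\dot h&=h\Big\{\hat a-\hat bh\Big(1+\frac{e^2}2\Big)+\chi h^2\Big(c+\frac{3c-d}2e^2\Big)\Big\},\\
\dot e&=\frac{\nu he}4\big\{\chi h\,b_*(e)-\hat b\big\},\qquad b_*(e)=x+\frac{4(1+\sigma+\sigma^2)}{3\nu}\,y.
\end{split}
\end{equation}
For $\chi=1$, $h=1$ and $e\ne0$, it vanishes exactly when $\hat b=b_*(e)$ and
\[
\hat a=a_*(e):=b_*(e)(1+e^2/2)-c-(3c-d)e^2/2.
\]
Its Jacobian $J$ at this zero satisfies
\begin{equation}\label{J}
\operatorname{tr}J=\cT(e),\qquad\det J=-\frac{\nu e^2}6\,\cD(e).
\end{equation}
\end{lem}

\begin{proof}
Write $w=h+k\cos\theta$, with $k=he\ne0$; the case $k=0$ follows by continuity. We have $\cR_w1=1$ and $\cR_w\cos\theta=k^{-1}\Pi\log w$. Since $\cR_w$ is symmetric, \eqref{Z} says that $\dot w-wg(w)$ is orthogonal to $1$ and to $\log w$. With $t=e/(1+\sigma)$,
\[
\Pi\log w=2\sum_{n\ge1}(-1)^{n+1}\frac{t^n}n\cos n\theta,\qquad te=1-\sigma.
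\]
Therefore, if $wg(w)=\sum_{n=0}^3\varphi_n\cos n\theta$, then
\[
\dot h=\varphi_0,\qquad\dot k=\varphi_1-\frac t2\varphi_2+\frac{t^2}3\varphi_3.
\]
The coefficients $\varphi_n$ are read off from
\begin{align*}
w^2&=h^2+\tfrac12k^2+2hk\cos\theta+\tfrac12k^2\cos2\theta,\\
w^3&=h^3+\tfrac32hk^2+(3h^2k+\tfrac34k^3)\cos\theta+\tfrac32hk^2\cos2\theta+\tfrac14k^3\cos3\theta,\\
w(ww')'&=-\tfrac12hk^2-(h^2k+\tfrac12k^3)\cos\theta-\tfrac32hk^2\cos2\theta-\tfrac12k^3\cos3\theta.
\end{align*}
This gives the equation for $h$, and
\[
\frac{\dot e}e=\frac{\dot k}k-\frac{\dot h}h=-\frac{\nu h}4\hat b+\frac{\chi h^2}{12}\big\{c(7+7\sigma+10\sigma^2)-d(5+5\sigma+2\sigma^2)\big\},
\]
which is the equation for $e$.

At the zero, use $d\sigma/de=-e/\sigma$ and $3c-d=(5x+4y)/3$ to obtain
\begin{align*}
J_{11}&=\frac{9-7\sigma^2}6x+\frac{2\sigma^2(1+\sigma)(2-3\sigma)}{3\nu}y,&
J_{12}&=\frac{2e}3\Big(x+\frac{2\sigma^2}\nu y\Big),\\
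J_{21}&=\frac{\nu e}4b_*(e),&J_{22}&=\frac{e^2(2+\sigma)}{3\nu}y.
\end{align*}
Expanding the trace and the determinant gives \eqref{J}.
\end{proof}

\begin{lem}\label{L9}
The polynomial $\Theta$ has a unique root $\sigma_*$ in $(0,1)$, and $0.40<\sigma_*<0.41$. As a quadratic form in $(c,d)$, $\cD(e)$ is positive definite for $0\le e<e_*$, semidefinite at $e_*$, and indefinite for $e_*<e<1$. If $d=0$, $c<0$ and $0\le\sigma\le1/3$, then $\cD<0$ and $\cT<0$.
\end{lem}

\begin{proof}
The discriminant of $\cD$ in $(x,y)$ is
\[
\frac{\pi_1^2-48\sigma^2\nu\pi_2}{9\nu^4}=-\frac{\Theta(\sigma)}{9\nu^4}.
\]
On $(0,1]$ the derivative of $\sigma^{-2}\Theta$ exceeds $868-672-4-96>0$. Also $\Theta(0.40)<-7$ and $\Theta(0.41)>3$. This proves the first two assertions.

If $d=0$, then $x=y=c$. For $\sigma\le1/3$ we have $\pi_1<-8.8$, $3\le3\nu^2<7.3$, $\pi_2<1.4$ and $\sigma^2/\nu\le1/14$. So $\cD/c^2<1-1.2+0.14<0$. Both coefficients of $\cT$ are positive in this range, so $\cT<0$.
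\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Suppose that no $C_*$ and $E$ make (i) and (ii) true. Then there is a sequence of $K$-plaques with $\ep\to0$ and $|a|/\ep\to\infty$, each of which violates (i) or (ii). By Lemma \ref{L3} with $m=7$, we may assume that $(u,a,b)\to(u_0,a_0,b_0)$ in $H^7\times\mathbb R^2$. By \eqref{Psi1}, $N(u_0)=0$. In particular $a_0=b_0\av{u_0^2}$, so $a_0$ and $b_0$ have the same sign.

Let $\cA_0=\p_uN(u_0)$. This is a fourth-order elliptic operator on $\T$ with discrete spectrum. Since $N(u_0)=0$, \eqref{Psi1} and \eqref{Tz} give
\begin{equation}\label{conv}
T(\zeta)\longrightarrow\cR_{u_0}(\cA_0-\zeta)
\end{equation}
in operator norm, locally uniformly in $\zeta$. We split the proof into three cases.

\medskip\noindent\underline{Case 1:} $a_0<0$. The map $N(u)-a_0u$ is homogeneous of degree two. Hence
\[
\cA_0u_0=2\big(N(u_0)-a_0u_0\big)+a_0u_0=-a_0u_0,
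\]
and $-a_0>0$ is an eigenvalue of $\cA_0$. Choose a small closed disk about $-a_0$, contained in $\Re\zeta>0$, with no other eigenvalue of $\cA_0$.

Suppose $T(\zeta)$ were invertible on this disk along a subsequence. By \eqref{conv}, $T(\zeta)^{-1}$ would be uniformly bounded on its boundary, and hence at its center by the maximum principle. This contradicts $T(-a_0)u_0\to0$. So $\cA$ eventually has an eigenvalue in the disk, and the plaques are unstable by Lemma \ref{L4}.

\medskip\noindent\underline{Case 2:} $a_0>0$. Multiplying $N(u_0)=0$ by $\log(b_0u_0/a_0)$ gives
\[
\av{u_0''^2-u_0'^2}=\av{u_0(a_0-b_0u_0)\log(b_0u_0/a_0)}.
\]
The left side is nonnegative, while the integrand on the right is negative wherever $u_0\ne a_0/b_0$. Thus $u_0\equiv1$ and $a_0=b_0$. The eigenvalues of $\cA_0$ are then $-n^2(n^2-1)-a_0<0$, $n\ge0$. By \eqref{conv} and Lemma \ref{L5}, $\cA$ eventually has no eigenvalue with $\Re\zeta\ge0$. The plaques are radially symmetric and stable by Lemma \ref{L4}.

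\medskip\noindent\underline{Case 3:} $a_0=b_0=0$. Take $\delta=\max\{|a|,|b|\}$, so that $\delta\to0$ and $\chi\to0$. After rotations, and along a subsequence, $w=\sP u\to1+\bar e\cos\theta$ with $0\le\bar e<1$, and $(\hat a,\hat b)\to(\bar a,\bar b)\ne(0,0)$. Since $Z(w)\to0$, \eqref{ode} gives
\[
\bar a=\bar b(1+\bar e^2/2),\qquad\bar b\,\bar e=0.
\]
Hence $\bar e=0$ and $\bar a=\bar b=\pm1$. It follows from \eqref{Z} that $\p Z(w)\to-\bar aI$. By Lemma \ref{L7} and Rouch\'e's theorem, $\cA$ eventually has an unstable eigenvalue if $\bar a=-1$, and has no eigenvalue with $\Re\zeta\ge0$ if $\bar a=1$.

\medskip
In every case (i) and (ii) hold far along the sequence, a contradiction. This proves (i) and (ii).

Now let $|\mu|\le C_*\ep$. Averaging \eqref{Psi1} gives $a-b\av{u^2}=O(\ep)$, so $b=O(\ep)$. Lemma \ref{L7} with $\delta=\ep$ gives the estimate in (iii).

By \eqref{Psi1} and the contraction principle, the equation $\sP^\perp\Psi(w+w^\perp)=0$ has a unique solution
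\begin{equation}\label{LS}
w^\perp=w^\perp(w,\hat a,\hat b)=O(\ep)
\end{equation}
in a fixed small ball of $\sP^\perp H^{m+1}$. This holds uniformly for $w$ in compact sets of positive elements of $\K$ and for bounded $(\hat a,\hat b)=(a,b)/\ep$. By uniqueness, $w^\perp$ has every symmetry of $w$. If $e=0$, then $w=1$, so $u$ is constant and the plaque is radially symmetric. \qed

\subsection{Proof of Theorem \ref{T2}}
Take $\delta=\ep$, so that $\chi=1$. Choose $R$ large enough to cover the $K$-plaques in question, the functions $1+e\cos\theta$ with $|e|\le e_1$, and the values of $a_*$ and $b_*$. By \eqref{LS}, \eqref{Psi2} and \eqref{Q0}, the stationary solutions correspond to the zeros of
\[
Z_\ep(w):=\ep^{-1}\sS_w^{-1}\sP\Psi(w+w^\perp)=Z(w)+O(\ep).
\]
As always, the remainder is $O(\ep)$ together with its derivatives.

The field $Z_\ep$ commutes with rotations and reflections. On even $w$, its components in the coordinates $(h,e)$ therefore have the form $(Z^1_\ep,\,eZ^2_\ep)$, where $Z^1_\ep$ and $Z^2_\ep$ are smooth and even in $e$. They differ by $O(\ep)$ from the corresponding expressions in \eqref{ode}.

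\emph{Existence and uniqueness.} For $h=1$ and $e\ne0$ we must solve $Z^1_\ep=Z^2_\ep=0$ for $(\hat a,\hat b)$. This is an $O(\ep)$ perturbation, in $C^1$, of a nonsingular linear system. So it has exactly one solution with $|\hat a|,|\hat b|\le R$, namely
\[
(\hat a,\hat b)=(a_*(e),b_*(e))+O(\ep),
\]
uniformly for $0<e\le e_1$. Then $L_0=L_c+O(\ep^2)$ and $\rho_4=\rho_c+O(\ep)>0$. Since $V_1,V_2<0<V_3$, \eqref{ex1} gives $0<L<L_0$, $0<H<H_0$ and $0<F<M_0$. This defines $\cP_{\ep,e}$. By Lemmas \ref{L3} and \ref{L7}, any $K$-plaque as in (i) is a rotation of a solution obtained in this way. This proves (i).

\emph{The spectrum.} The solution is even in $\theta$. So $\sS_w^{-1}M(\xi)$ splits into a $2\times2$ block on the even functions and a $1\times1$ block on $\sin\theta$. By Lemmas \ref{L7} and \ref{L8}, their determinants are
\begin{equation}\label{dets}
m_+(\xi)=\xi^2-\cT(e)\xi-\frac{\nu e^2}6\cD(e)+O(\ep),\qquad m_-(\xi)=-\xi+O(\ep)
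\end{equation}
on any fixed disk. For $m_-$ we used that, by rotation invariance, $\p Z(w)\sin\theta=(\dot h/h+\dot e/e)\sin\theta$, where $\dot h/h$ and $\dot e/e$ are $O(\ep)$.

To treat small $e$ we need a sharper estimate of $m_+(0)$. Since $T(0)=\p_u\Psi$ and $Z_\ep(w)=0$, the chain rule gives $\sS_w^{-1}M(0)=\p Z_\ep(w)$ exactly. Thus
\[
m_+(0)=e^2\Big(\p_hZ^1_\ep\,\frac{\p_eZ^2_\ep}e-\p_hZ^2_\ep\,\frac{\p_eZ^1_\ep}e\Big).
\]
As the $Z^i_\ep$ are even in $e$, the two quotients are averages of second derivatives. Therefore
\begin{equation}\label{m0}
m_+(0)=e^2\Big(-\frac\nu6\cD(e)+O(\ep)\Big),\qquad\text{uniformly for }0<e\le e_1.
\end{equation}

Suppose $\cD(e)>\eta$. Then $m_+(0)<0$ by \eqref{m0}. On the real axis $m_+$ is real, and it is positive at a fixed large $\xi$. So $\cA$ has a positive eigenvalue.

Suppose $\cT(e)>\eta$. The quadratic polynomial in \eqref{dets} has a root with real part greater than $\eta/2$. By Rouch\'e's theorem, $m_+$ has a zero with positive real part. In both cases $\cP_{\ep,e}$ is unstable by Lemma \ref{L4}(i).

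Suppose finally that $\cD(e)<-\eta$ and $\cT(e)<-\eta$. Then $e>e_*$ by Lemma \ref{L9}, so the roots of the quadratic lie in a fixed half-plane $\Re\xi\le-\xi_0<0$. Take the disk large enough to contain all $\xi=\zeta/\ep$ allowed by Lemma \ref{L7} in $\Re\zeta\ge0$. For small $\ep$, $m_+$ has no zero with $\Re\xi\ge0$ in this disk. The function $m_-$ has exactly one zero there, and it is simple. Since $\cA\,\p_\theta z_*=0$ and $\p_\theta z_*\ne0$, this zero is $\xi=0$. Lemmas \ref{L7} and \ref{L4}(iii) now show that $\cP_{\ep,e}$ is stable. This proves (ii).

\emph{Radial solutions.} By Theorem \ref{T1}, with $C_*$ enlarged if necessary, we may assume that $|\mu|\le C_*\ep$. Then $w=1$, and $Z(1)=O(\ep)$ gives $\hat b=\hat a+c+O(\ep)$. By \eqref{ode}, the eigenvalues of $\p Z(1)$ are $c-\hat a+O(\ep)$ and, twice, $c-d-\hat a+O(\ep)$. Lemmas \ref{L7} and \ref{L4} give (iii). \qed

\subsection{Proof of Theorem \ref{T3}}
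(i) Put $\omega=-\mu_c/(\gamma+H_0)>0$. By \eqref{cexp} in the Appendix and by \eqref{cd},
\[
c=-\omega\beta_2/3+O(1),\qquad d=O(1)\qquad\text{as }\beta_2\to\infty.
\]
So $(c,d)/|c|\to(-1,0)$. By Lemma \ref{L9}, compactness and homogeneity, $\cD<0$ and $\cT<0$ for all $\sigma\in[0,1/3]$ once $\beta_2$ is large. This range contains every $e\ge0.95$. Now apply Theorem \ref{T2}(ii).

(ii) By Theorem \ref{T1}, a small non-radial $K$-plaque is either unstable or satisfies $|\mu|\le C_*\ep$ and $0<e\le1-1/(2K)$. In the second case it is a rotation of $\cP_{\ep,e}$, by Theorem \ref{T2}(i). Since $(c,d)\ne(0,0)$, Lemma \ref{L9} gives $\eta>0$ with $\cD>\eta$ on $[0,e_0]$. So $\cP_{\ep,e}$ is unstable whenever $e\le e_0$.

(iii) Fix $e\in(e_*,1)$. By Lemma \ref{L9}, the set $\{\cD(e)<0\}$ is a nonempty open cone in the $(c,d)$ plane, symmetric about the origin. Since $\cT(e)$ is a nonzero linear form, the open cone $\{\cD(e)<0,\ \cT(e)<0\}$ is also nonempty. It contains a point $(c_0,d_0)$ with $d_0\ne0$. It remains to find parameters for which $(c,d)$ is a positive multiple of $(c_0,d_0)$.

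Choose $\beta_1,\beta_2$ so that $1/\beta_1-1/\beta_2$ has the sign of $d_0$. Take $k_1$ so large that $\gamma A_0>\rho_3H_0M_0$, with $A_0$ as in Appendix \ref{app2}. As $\rho_2\to\infty$ we have $\mu_c<0$ and $d=O(\rho_2)$, while \eqref{cexp} gives
\[
c=-\frac{\rho_3H_0}{\beta_1^2(\gamma+H_0)^2}\Big(\gamma-\frac{\rho_3H_0M_0}{A_0}\Big)\rho_2^2+O(\rho_2).
\]
So we can fix $\rho_2$ with $c/|d|<c_0/|d_0|$. By \eqref{cexp}, $c$ is an affine function of $k_2$ with positive slope, whereas $d$ and $\mu_c$ do not depend on $k_2$. Increasing $k_2$, we reach $c/|d|=c_0/|d_0|$.

The inequalities $\mu_c<0$, $\cD(e)<0$ and $\cT(e)<0$ then hold on a neighborhood of these parameters, and Theorem \ref{T2}(ii) applies. \qed

\section{Appendix}
\subsection{Elliptic estimates in the thin domain}
\begin{lem}\label{LA}
Let $m\ge1$, $0\le k\le m$ and $u\in\cU_m$, and let $\ep$ be small. The solution operator of $\fb_u$ is $O(1)$ from $(\cE')^k$ to $\cE^k$. The solution operator of $\fa_u$ is $O(1)$ from $(\cN')^k$ to $\cN^k$, both on functions of mean zero and on functions with $\phi^\Gamma=0$.

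Moreover, suppose that $\iint P=0$ and that $\fa_u(P,\phi)=\iint\varphi\phi+\av{v\phi^\Gamma}$ for all $\phi$ of mean zero. Then
\begin{equation}\label{neu}
\Pi P^\Gamma+\iint\varphi+\av v=\cR_u([\varphi]+v)+\mathsf r(\varphi,v),
\end{equation}
where the linear map $\mathsf r:\cH^k\times H^k\to H^k$ is $O(\ep)$.
\end{lem}

\begin{proof}
We can write $\fa_u(P,\phi)=\iint\mathsf A\nabla_\ep P\cdot\nabla_\ep\phi$, where $\mathsf A$ is a uniformly positive definite matrix that depends smoothly on $(\ep,s,u,u')$. By the Poincar\'e and trace inequalities on $Q$, both forms are uniformly bounded and coercive on the stated spaces. The case $k=0$ follows from the Lax--Milgram lemma.

For $k\ge1$, approximate $u$ by smooth functions and differentiate the equation $k$ times in $\theta$. This produces the terms $\p_\theta^i\mathsf A\,\p_\theta^{k-i}\nabla_\ep P$, $1\le i\le k$. If $i<m$, then $\p_\theta^i\mathsf A$ is bounded and induction on $k$ applies. If $i=k=m$, then $\p_\theta^m\mathsf A$ is bounded in $L^2(\T;L^\infty(0,1))$, and we use
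\[
\|\nabla_\ep P\|_{L^\infty(\T;L^2(0,1))}\le C\|\nabla_\ep P\|^{1/2}\|\nabla_\ep P\|_{\cH^1}^{1/2}
\]
together with Young's inequality. The form $\fb_u$ and its boundary term are treated in the same way. The forms depend smoothly on $u$ with uniformly bounded derivatives, and hence so do their inverses.

For \eqref{neu}, take test functions that depend only on $\theta$. This gives
\[
-[ur^{-2}\tilde\p P]'=\Pi([\varphi]+v).
\]
Since $\|P_s\|_{\cH^k}\le\ep\|P\|_{\cN^k}$, both $[ur^{-2}\tilde\p P]-u[P]'$ and $P^\Gamma-[P]$ are $O(\ep)$ in $H^k$, as linear maps of $(\varphi,v)$. Applying $\cR_u$ gives \eqref{neu}.
\end{proof}

\subsection{The constants $c$ and $d$}\label{app2}
Put $\gamma_0=\gamma+H_0$ and $L_c=\rho_3\gamma_0/\lambda$. Then $L_0=L_c+\ep a\gamma_0/\lambda$. The vector $V$ does not depend on $\rho_4$, so $b$ is an affine function of $\rho_4$ with slope $V_3/M_0>0$. Thus $(L_0,\rho_4)$ is a smooth function of $(\ep a,b)$.

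Now let $L_0=L_c$, and put
\[
A_0=\frac{k_1M_0L_c}{K_1+L_c},\qquad A_1=\frac{k_1M_0K_1}{(K_1+L_c)^2},\qquad\omega=-\frac{\mu_c}{\gamma_0}.
\]
Then
\[
V=\Big(-\frac{A_0+\rho_1L_c}{\beta_1},\,-\frac{\rho_2H_0}{\beta_1},\,\frac{A_0}{D\beta_2}\Big),\qquad
f'=\Big(\frac\lambda{\gamma_0},\,-\frac{\rho_3}{\gamma_0},\,-\frac{\rho_4}{M_0}\Big),
\]
and $(\lambda V_1-\rho_3V_2)/\gamma_0=\omega$. Hence $b=\rho_4V_3/M_0-\omega$, and $\rho_c=M_0\omega/V_3$. At $\rho_4=\rho_c$ we find
\[
d=\omega\Big(\frac1{\beta_1}-\frac1{\beta_2}\Big),\qquad f'BV=\omega(\beta_1-\beta_2),\qquad\tfrac12f''(V,V)=-\omega\Big(\frac{V_3}{M_0}+\frac{V_2}{\gamma_0}\Big).
\]
The components of $G'V$ are
\begin{gather*}
(G'V)_1=\frac{A_0V_3}{M_0}-(A_1+\rho_1)V_1,\qquad(G'V)_2=-\rho_2V_2-\frac{k_2H_0}{K_2}V_3,\\
(G'V)_3=\frac1D\Big\{A_1V_1-\Big(\frac{A_0}{M_0}+\frac{k_2H_0}{K_2}+\rho_c\Big)V_3\Big\}.
\end{gather*}
Substituting in \eqref{cd} and using $\rho_c/(M_0D\beta_2)=\omega/A_0$, we obtain
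\begin{equation}\label{cexp}
\begin{split}
c={}&\frac\omega3(\beta_1-\beta_2)+\frac{\omega(M_0\omega-A_1V_1)}{A_0}+\frac{V_2}{\gamma_0}\Big(\frac{\rho_2\rho_3}{\beta_1}-\omega\Big)\\
&+\frac\lambda{\beta_1\gamma_0}\Big(\frac{A_0V_3}{M_0}-(A_1+\rho_1)V_1\Big)+\frac{k_2H_0V_3}{K_2}\Big(\frac{\rho_3}{\beta_1\gamma_0}+\frac\omega{A_0}\Big).
\end{split}
\end{equation}

\end{document}
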